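\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz-cd,hyperref}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\DiGraph}{\mathbf{DiGraph}}
\newcommand{\NMet}{\mathbb{N}\mathbf{Met}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wp}{\mathcal{W}_{\mathrm{path}}}
\newcommand{\Z}{\mathbb{Z}}

\title[Model structures for the MPSS]{Model structures for the pages of the magnitude-path spectral sequence}
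\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hepworth and Roff showed that the maps of directed graphs inducing isomorphisms on the second page of the magnitude-path spectral sequence are the weak equivalences of a cofibration category, and conjectured that every later page has such a structure. We prove their conjecture, using explicit cofibrations that satisfy a Mayer--Vietoris theorem on the given page. We then show that each of these classes of weak equivalences, and also the class of path homology isomorphisms, belongs to a left proper combinatorial model structure on directed graphs. These results are sharp in three respects. No model structure with these weak equivalences has every graph cofibrant; cofibration categories for different pages cannot share their cofibrations; and the page $E^\infty$ admits neither a cofibration category nor a model structure.
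\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Several homology theories of directed graphs are parts of a single object, the \emph{magnitude-path spectral sequence} or \emph{MPSS}. Its first page is magnitude homology \cite{HW}; one row of its second page is the path homology of \cite{GLMY}, by a theorem of Asao \cite{Asao-path}; and it converges to reachability homology \cite{HR-reach}. Page $E^{r+1}$ is invariant under \emph{$r$-homotopy}, which allows every vertex to travel a distance $r$ \cite{Asao-filtered}. It is therefore natural to ask whether the class $\W_r$ of maps inducing isomorphisms on $E^{r+1}$ is the class of weak equivalences of a homotopy theory on the category $\DiGraph$ of directed graphs.

Carranza \textit{et al} \cite{CDKOSW} constructed a cofibration category structure on $\DiGraph$ for the class $\Wp$ of path homology isomorphisms. Hepworth and Roff \cite[Theorem~7.2]{HR} showed, over a principal ideal domain, that the same cofibrations work for $\W_1$. They conjectured that this structure is one of a nested family, with one member for each $\W_r$ and with $r$-homotopy as the notion of homotopy, and they asked for Mayer--Vietoris theorems on the later pages. Kishimoto and Tong \cite{KT} obtained a Mayer--Vietoris sequence for the entries $E^r_{1,0}$. The closest result is that of Livernet, Roff and Whitehouse \cite{LRW}, who work in the larger category $\NMet$ of generalized metric spaces with natural number distances. There they obtain a Mayer--Vietoris theorem and a Brown category of cofibrant objects for each $r\geq1$, and they show that the theory restricts to directed graphs when $r=1$. To our knowledge the conjecture has remained open for every $r\geq2$, and no model structure has been known for any of the classes $\W_r$ with $r\geq 1$, or for $\Wp$.

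In this paper we settle both matters. We call a cofibration $A\hookrightarrow X$ in the sense of \cite{HR} \emph{$r$-collared} if every vertex outside $A$ at distance less than $r$ from $A$ has just one incoming edge. For every $r\geq1$, and over any nonzero commutative ring, we prove the following.
\begin{itemize}
\item[(A)] Page $E^{r+1}$ has long exact Mayer--Vietoris sequences for pushouts along $r$-collared cofibrations (Theorem~\ref{thm:MV}).
\item[(B)] The $r$-collared cofibrations and $\W_r$ make $\DiGraph$ a cofibration category, whose cylinders give the relation of $r$-homotopy (Theorem~\ref{thm:cofcat}).
\item[(C)] There is a left proper combinatorial model structure on $\DiGraph$ with weak equivalences $\W_r$, and another with weak equivalences $\Wp$. Given a cardinal $\kappa$, one can arrange that all graphs with fewer than $\kappa$ vertices are cofibrant (Theorem~\ref{thm:model}). There is also a model structure on $\NMet$ for each $r$ (Theorem~\ref{thm:metric}).
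\end{itemize}
One might hope to combine (B) and (C) in a single structure, to use the same cofibrations on all pages, and to include the limit page. Each of these is impossible.
\begin{itemize}
\item[(D)] In every model structure on $\DiGraph$ with weak equivalences $\W_r$ or $\Wp$, some graph is not cofibrant (Theorem~\ref{thm:noncofibrant}). In particular, the cofibrations of \cite{CDKOSW,HR} are not those of a model structure with these weak equivalences.
\item[(E)] If $r<s$, the cofibrations of a cofibration category for $\W_s$ cannot include those of one for $\W_r$ (Theorem~\ref{thm:compare}).
\item[(F)] The maps inducing isomorphisms on $E^\infty$ are not the weak equivalences of any cofibration category or model structure on $\DiGraph$ (Theorem~\ref{thm:infty}).
\end{itemize}
A map inducing an isomorphism on $E^1$ is bijective on vertices and on edges, so that page carries a trivial model structure. Thus the existence question is now answered for every page from $E^1$ to $E^\infty$. Note that by (E) the cofibrations cannot simply become more general as $r$ grows, as was suggested in \cite{HR}; ours become more special.

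The difficulty for $r\geq2$ is that a graph is built from edges of length one. In a metric space the two ends of a cylinder can be placed at distance $r$, but in a graph all homology of degree one lies in length one. Our cylinder joins its levels by disjoint paths of length $r$, and has no edges between the interior vertices of different paths. The resulting connecting maps lower length by $r$, except in degree one, where they lower it by $1$. We accommodate this by modifying Deligne's d\'ecalage \cite{Deligne} in degree zero. D\'ecalage was used to compare model structures on filtered complexes in \cite{CELW}, and the idea of obtaining exactness on later pages of the MPSS from a metric condition on a pair is due to \cite{LRW}. Our other ingredients are the excision theorem of \cite{HR}, Smith's recognition theorem for model categories and, for (D), an argument modelled on Brown representability \cite{EHBrown} applied to the shift graphs of Erd\H{o}s and Hajnal \cite{EH}.

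\subsection*{Open questions}
\begin{itemize}
\item Our generating cofibrations are explicit, but the fibrations are known only by their lifting property. Can the fibrant graphs be described combinatorially?
\item Our cofibrations make essential use of the directions of edges. Is there a model structure for $\W_r$ on undirected graphs?
\end{itemize}

\section{The magnitude-path spectral sequence}

We first fix notation, and then record a criterion for a map to be a weak equivalence. Throughout, $R$ is a nonzero commutative ring and $r\geq1$ is an integer.

\subsection{The category of directed graphs}

A \emph{graph} is a set of vertices together with a set of \emph{edges} $x\to y$, which are ordered pairs of distinct vertices. A \emph{map} is a function on vertices that sends each edge to an edge or collapses it. (Allowing loops gives an equivalent category.) A graph is thus the same as a set with a reflexive relation, so $\DiGraph$ is locally presentable. Colimits are computed on vertex sets, and their edges are the uncollapsed images of edges.

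Paths are always directed and may have length zero. We write $d(x,y)\in\mathbb N\cup\{\infty\}$ for the length of a shortest path from $x$ to $y$. Subgraphs are always induced, and $\bullet$ is the graph with one vertex.

\subsection{Reachability chains and the pages}

The \emph{length} of a tuple of vertices is $\ell(x_0,\dots,x_n)=\sum_i d(x_{i-1},x_i)$. The module $\RC_n(X)$ of \emph{reachability chains} is the free $R$-module on the tuples $(x_0,\dots,x_n)$ of finite length, modulo those with two equal consecutive entries. The differential $\partial$ is the alternating sum of the deletions of entries, and its homology is $\RH_*(X)$. The tuples of length at most $\ell$ span a subcomplex $F_\ell\RC(X)$, and the MPSS is the spectral sequence of this filtration. Note that
\[
F_{-1}\RC(X)=0,\qquad F_0\RC(X)=\RC_0(X).
\]
Put $Z^s_{n,\ell}=\{x\in F_\ell\RC_n(X):\partial x\in F_{\ell-s}\RC_{n-1}(X)\}$. We index page $r+1$ by degree and length, writing
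\begin{equation}\label{eq:page}
\PH^r_{n,\ell}(X)=E^{r+1}_{\ell,n-\ell}(X)=\frac{Z^{r+1}_{n,\ell}}{Z^r_{n,\ell-1}+\partial Z^r_{n+1,\ell+r}}.
\end{equation}
Thus $\PH^1_{*,*}$ is the bigraded path homology of \cite{HR}, and $\PH^1_{n,n}$ is ordinary path homology \cite{Asao-path}.

\subsection{Weak equivalences}

Let $\W_r$ be the class of maps inducing isomorphisms on all $\PH^r_{n,\ell}$, and $\Wp$ the class of maps inducing isomorphisms on all $\PH^1_{n,n}$. Then $\W_1\subseteq\W_2\subseteq\cdots$ and $\W_1\subseteq\Wp$. \emph{From now on $\W$ denotes either $\W_r$ or $\Wp$, and in the second case $r=1$.}

For maps $f,g\colon X\to Y$ we write $f\rightsquigarrow_r g$ if $d(f(x),g(x))\leq r$ for all $x$. Maps related by a zig-zag of such relations are \emph{$r$-homotopic}.

\begin{proposition}[{\cite[Theorem~1.3]{Asao-filtered}, \cite[Proposition~1.14]{DIMZ}}]\label{prop:known}
The functors $\PH^r_{n,\ell}$ take the same value on $r$-homotopic maps, and preserve filtered colimits.
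\end{proposition}

The first property holds because the prism operator between $f$ and $g$ raises length by at most $r$ when $f\rightsquigarrow_r g$. The second holds because $F_\ell\RC$ preserves filtered colimits, which are exact in modules.

\begin{lemma}\label{lem:recognition}
Let $g\colon X\to Y$ be a map. Suppose that for each finite subgraph $L\subseteq Y$ there is a map $s\colon L\to X$ such that:
\begin{enumerate}
\item $gs$ is $r$-homotopic to the inclusion of $L$;
\item for each finite subgraph $K\subseteq X$ with $g(K)\subseteq L$, the map $s\circ g|_K$ is $r$-homotopic to the inclusion of $K$.
\end{enumerate}
Then $g\in\W_r$.
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:known}. Every class in $\PH^r(Y)$ comes from some finite $L$, so $g_*$ is surjective by (1). A class in the kernel of $g_*$ comes from some $\alpha\in\PH^r(K)$ with $K$ finite, and $\alpha$ maps to zero in $\PH^r(L)$ for some finite $L\supseteq g(K)$. By (2) the image of $\alpha$ in $\PH^r(X)$ is $s_*(0)=0$.
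\end{proof}

\section{Collared cofibrations}

In this section we define our cofibrations, establish their closure properties, and construct cylinders.

\subsection{Definition and closure properties}

Given a subgraph $A\subseteq X$, the \emph{height} of a vertex $x$ is $h(x)=d(A,x)=\inf_{a\in A}d(a,x)$.

\begin{definition}\label{def:cof}
The inclusion $A\hookrightarrow X$ is a \emph{cofibration} if:
\begin{enumerate}
\item there is no edge from $X\setminus A$ to $A$;
\item for each $x$ of finite height there is $\pi(x)\in A$ with $d(a,x)=d(a,\pi(x))+d(\pi(x),x)$ for all $a\in A$.
\end{enumerate}
It is \emph{$r$-collared} if, in addition:
\begin{enumerate}
\item[(3)] each $x$ with $0<h(x)<r$ is the target of exactly one edge.
\end{enumerate}
The same terms apply to maps isomorphic to such inclusions.
\end{definition}

Conditions (1) and (2) are those of \cite[Definition~6.2]{HR}, and of \cite{CDKOSW} with the edges reversed. Every cofibration is $1$-collared, and $(r+1)$-collared cofibrations are $r$-collared. We avoid the term `$r$-cofibration', which has other meanings in \cite{KT} and \cite{LRW}.

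By (1), the metrics of $A$ and of $X\setminus A$ are the restrictions of that of $X$. By (2), $\pi(x)$ is the unique vertex of $A$ with $d(\pi(x),x)=h(x)$. In particular, a vertex outside $A$ receives at most one edge from $A$.

We will study pushouts
\begin{equation}\label{eq:pushout}
\begin{tikzcd}
A\arrow[r,"f"]\arrow[d,hook,"i"'] & Y\arrow[d,"j"]\\
X\arrow[r,"g"'] & P
\end{tikzcd}
\end{equation}
in which $i$ is a cofibration and $f$ is arbitrary. We write $U=X\setminus A$.

\begin{lemma}\label{lem:pushout}
In \eqref{eq:pushout} the map $j$ is a cofibration with complement $U$. On $U$ its height function is $h$ and its projection is $f\pi$. If $i$ is $r$-collared then so is $j$.
\end{lemma}

\begin{proof}
The vertex set of $P$ is $Y\sqcup U$. Its edges are those of $Y$, those of $U$, and an edge $f(a)\to u$ for each edge $a\to u$ from $A$ to $U$. So (1) holds for $j$, and a vertex of $U$ has the same number of incoming edges in $P$ as in $X$. A path from $y\in Y$ to $u\in U$ leaves $Y$ exactly once. Hence $d_P(y,u)=\infty$ if $h(u)=\infty$, and otherwise
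\begin{equation}\label{eq:distance}
d_P(y,u)=\min_{a\in A}\bigl(d_Y(y,f(a))+d_X(a,u)\bigr)=d_Y(y,f\pi(u))+h(u),
\end{equation}
where the second equality uses (2) and the triangle inequality in $Y$. All the claims follow.
\end{proof}

\begin{lemma}\label{lem:closure}
The class of $r$-collared cofibrations contains the isomorphisms and the maps $\emptyset\to X$. It is closed under coproducts, composition, transfinite composition and retracts.
\end{lemma}

\begin{proof}
The first sentence and the case of coproducts are immediate.

Let $A\subseteq B$ and $B\subseteq X$ be $r$-collared, with projections $\pi_A$ and $\pi_B$. Condition (1) for $A\subseteq X$ is clear. Let $d(A,x)<\infty$ and put $b=\pi_B(x)$. Then $d(a,x)=d(a,b)+d(b,x)$ for $a\in A$, so $a'=\pi_A(b)$ is defined, and
\[
d(a,x)=d(a,a')+d(a',b)+d(b,x)\geq d(a,a')+d(a',x)\geq d(a,x).
\]
This proves (2). Now let $0<d(A,x)<r$. If $x\in B$, its incoming edges and its distance from $A$ are the same in $B$ as in $X$. If $x\notin B$, then $0<d(B,x)<r$. In both cases (3) follows.

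For transfinite composites it remains to treat limit stages. No edge of the union enters an earlier stage $X_\beta$ from outside. So the conditions at a vertex of $X_\beta$ can be checked in $X_\beta$, where they hold by induction.

Finally let $A'\to X'$ be a retract of $A\hookrightarrow X$, by means of maps $e\colon X'\to X$ and $\rho\colon X\to X'$ with $\rho e=\mathrm{id}$. Then $A'\to X'$ is the inclusion of a subgraph, $e^{-1}(A)=A'$, and $e$ is an injection preserving distances and heights. So (1) and (3) are inherited. For $a\in A'$ and $x\in X'$ of finite height, put $a'=\rho\pi e(x)$. Applying $\rho$ to the equation in (2) for $e(a)$ and $e(x)$ gives $d(a,x)\geq d(a,a')+d(a',x)$, which proves (2).
\end{proof}

\subsection{Cylinders}

Let $J_r$ be the following graph on the vertices $0,1,\dots,4r$:
\[
0\to\cdots\to r\leftarrow\cdots\leftarrow 2r\to\cdots\to 3r\leftarrow\cdots\leftarrow 4r.
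\]

\begin{definition}
The graph $\Cyl_r(X)$ has vertices $(x,t)$ for $x\in X$ and $t\in J_r$. It has an edge $(x,s)\to(x,t)$ whenever $s\to t$ in $J_r$, and an edge $(x,t)\to(y,t)$ whenever $x\to y$ in $X$ \emph{and $r$ divides $t$}. We write $q\colon\Cyl_r(X)\to X$ for the projection, and regard $X\sqcup X$ as the subgraph where $t\in\{0,4r\}$.
\end{definition}

For $r=1$ this is the box product cylinder used in \cite{HR}.

\begin{lemma}\label{lem:cylinder}
The inclusion $X\sqcup X\hookrightarrow\Cyl_r(X)$ is an $r$-collared cofibration, and $q\in\W_r$. A pair of maps $f_0,f_4\colon X\to Y$ extends over $\Cyl_r(X)$ if and only if there is a zig-zag
\[
f_0\rightsquigarrow_r f_1,\qquad f_2\rightsquigarrow_r f_1,\qquad f_2\rightsquigarrow_r f_3,\qquad f_4\rightsquigarrow_r f_3 .
\]
\end{lemma}

\begin{proof}
No edge enters the ends. The vertices reachable from the end $t=0$ are those with $t\leq r$, and these are not reachable from the other end. For them we have $d((x,0),(y,t))=d(x,y)+t$. So $(y,t)$ has height $t$ and projection $(y,0)$, and it has one incoming edge if $0<t<r$. The other end is symmetric.

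Let $e(x)=(x,2r)$ and $\gamma(x,t)=(x,\max(r,\min(t,3r)))$. These are maps of graphs, and $qe=\mathrm{id}$. We have $\mathrm{id}\rightsquigarrow_r\gamma$ and $eq\rightsquigarrow_r\gamma$, so $q\in\W_r$ by Proposition~\ref{prop:known}.

An extension over the cylinder restricts at level $t=kr$ to a map $f_k$, and these maps form a zig-zag as stated. Conversely, given the zig-zag, send each of the connecting paths of length $r$ onto a path of length at most $r$ in $Y$.
\end{proof}

\section{Excision and Mayer--Vietoris theorems}\label{sec:MV}

This section contains the homological core of the paper. We state the Mayer--Vietoris theorem and its main consequence first, and then give the proof in three steps.

\subsection{The Mayer--Vietoris theorem}

For $p\in\Z$ define
\[
\lambda_0(p)=p-1,\qquad \lambda_n(p)=p+(n-1)r\quad(n\geq1),
\]
and put $\cH_{n,p}(X)=\PH^r_{n,\lambda_n(p)}(X)$. This is a reindexing of the whole of page $E^{r+1}$. When $r=1$, the row $\cH_{*,1}$ is path homology. We write $\varepsilon_n=\lambda_n(p)-\lambda_{n-1}(p)$, so that $\varepsilon_1=1$ and $\varepsilon_n=r$ for $n\geq2$.

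\begin{theorem}[Mayer--Vietoris on page $E^{r+1}$]\label{thm:MV}
Suppose that the cofibration $i$ in the pushout \eqref{eq:pushout} is $r$-collared. Then for each $p\in\Z$ there is a long exact sequence
\[
\cdots\to\cH_{n,p}(A)\xrightarrow{(i_*,-f_*)}\cH_{n,p}(X)\oplus\cH_{n,p}(Y)\xrightarrow{g_*+j_*}\cH_{n,p}(P)\to\cH_{n-1,p}(A)\to\cdots
\]
ending in $\cH_{0,p}(P)\to0$.
\end{theorem}

\begin{corollary}\label{cor:gluing}
Suppose that $i$ is $r$-collared in \eqref{eq:pushout}. If $f\in\W$ then $g\in\W$, and if $i\in\W$ then $j\in\W$.
\end{corollary}

\begin{proof}
Fix $p$. If $f_*$ is an isomorphism on $\cH_{*,p}$, then $(i_*,-f_*)$ is injective and its cokernel is identified with $\cH_{*,p}(X)$. By exactness $g_*$ is an isomorphism. The other case is symmetric.
\end{proof}

\subsection{Excision}

For a cofibration $A\hookrightarrow X$ we give $\RC(X,A)=\RC(X)/\RC(A)$ the quotient filtration. The next result is equivalent to the excision theorem of Hepworth and Roff \cite[Theorem~6.5]{HR}. We include a short proof, since we will also need it for metric spaces.

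\begin{proposition}\label{prop:excision}
For every pushout \eqref{eq:pushout} and every $\ell$, the map $F_\ell\RC(X,A)\to F_\ell\RC(P,Y)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Both sides contain $F_\ell\RC(U)$, so it suffices to compare the quotients by this subcomplex. On the left, the quotient has a basis of tuples $(a_0,\dots,a_k,u_1,\dots,u_m)$ with $a_t\in A$, $u_t\in U$, $k\geq0$ and $1\leq m\leq\ell$. The same holds on the right with $Y$ in place of $A$. Filter both sides by $m$. This filtration is finite, so it suffices to compare its quotients.

In these quotients only entries $a_t$ can be deleted. They therefore split as direct sums, indexed by the tuples $u=(u_1,\dots,u_m)$ of finite length with $h(u_1)<\infty$. Put $b=\pi(u_1)$ and $c=\ell-h(u_1)-\ell(u)$. By Definition~\ref{def:cof}(2), the summand on the left is a shift of
\[
K(A,b)=\langle (a_0,\dots,a_k):\ell(a_0,\dots,a_k,b)\leq c\rangle\subseteq\RC(A).
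\]
By Lemma~\ref{lem:pushout} the summand on the right is the same shift of $K(Y,f(b))$, with the same $c$, and the map between them is $f_*$.

If $c<0$, both complexes vanish. If $c\geq0$, the operator
\[
(a_0,\dots,a_k)\longmapsto(-1)^{k+1}(a_0,\dots,a_k,b)
\]
contracts $K(A,b)$ onto the span of $(b)$. Likewise $K(Y,f(b))$ contracts onto the span of $(f(b))$. So $f_*$ is a quasi-isomorphism.
\end{proof}

\subsection{Retracting along the collar}

The next lemma is the one place in the proof where condition (3) is used.

\begin{lemma}\label{lem:sigma}
Let $A\hookrightarrow X$ be $r$-collared. There is a filtration-preserving map of graded modules $\sigma\colon\RC(X)\to\RC(A)$, equal to the identity on $\RC(A)$, such that $\theta=\sigma\partial-\partial\sigma$ satisfies
\[
\theta\bigl(F_\ell\RC_n(X)\bigr)\subseteq F_{\ell-\varepsilon_n}\RC_{n-1}(A)\qquad(n\geq1).
\]
\end{lemma}

\begin{proof}
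Let $A^+$ be the subgraph on the vertices of height less than $r$. If $x\in A^+\setminus A$, its unique incoming edge $x'\to x$ is the last edge of a shortest path from $A$ to $x$. So $h(x')=h(x)-1$ and $\pi(x')=\pi(x)$. It follows that no edge enters $A^+$ from outside, that $\pi\colon A^+\to A$ is a map of graphs, and that
\begin{equation}\label{eq:constant}
\pi(x)=\pi(y)\quad\text{whenever }x\in A^+\setminus A,\ y\in A^+\text{ and }d(x,y)<\infty.
\end{equation}
A tuple of finite length lies in $A^+$ as soon as its last entry does. Define
\[
\sigma(x_0,\dots,x_n)=\begin{cases}(\pi(x_0),\dots,\pi(x_n))&\text{if }x_n\in A^+,\\0&\text{otherwise.}\end{cases}
\]
This preserves the filtration and is the identity on $\RC(A)$.

On $\RC(A^+)$ the map $\sigma$ is a chain map. So $\theta$ vanishes on a generator $t=(x_0,\dots,x_n)$ unless $x_{n-1}\in A^+$ and $x_n\notin A^+$. In that case $\theta(t)=(-1)^nt'$, where $t'=(\pi(x_0),\dots,\pi(x_{n-1}))$. If $n=1$, then $\ell(t')=0\leq\ell(t)-1$, as required.

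Let $n\geq2$. If $x_0\notin A$, then $\pi(x_0)=\pi(x_1)$ by \eqref{eq:constant}, so $t'=0$. Otherwise let $x_k$ be the last entry of $t$ in $A$. By \eqref{eq:constant} we have $\ell(t')=\ell(x_0,\dots,x_k)+d(x_k,\pi(x_{n-1}))$. Therefore
\begin{align*}
\ell(t)&\geq\ell(x_0,\dots,x_k)+d(x_k,x_{n-1})+d(x_{n-1},x_n)\\
&=\ell(t')+h(x_{n-1})+d(x_{n-1},x_n)\\
&\geq\ell(t')+h(x_n)\geq\ell(t')+r.\qedhere
\end{align*}
\end{proof}

\subsection{D\'ecalage and the proof of the theorem}

For a filtered complex $C$ concentrated in non-negative degrees, define subcomplexes $D_pC$ by $D_pC_0=F_{\lambda_0(p)}C_0$ and
\[
D_pC_n=\{x\in F_{\lambda_n(p)}C_n:\partial x\in F_{\lambda_{n-1}(p)}C_{n-1}\}\qquad(n\geq1).
\]
Put $\gr_pC=D_pC/D_{p-1}C$. Apart from the value of $\lambda_0$, this is the $r$-fold d\'ecalage of \cite[\S1.3]{Deligne}.

\begin{lemma}\label{lem:decalage}
\leavevmode
\begin{enumerate}
\item A filtered chain map that is a quasi-isomorphism on every $F_\ell$ is a quasi-isomorphism on every $\gr_p$.
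\item For graphs $X$ there is a natural isomorphism $H_n(\gr_p\RC(X))\cong\cH_{n,p}(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $H_n(D_pC)$ is the image of $H_n(F_{\lambda_n(p)}C)\to H_n(F_{\lambda_{n+1}(p)}C)$. Part (1) follows from this and the five lemma.

For (2) put $\ell=\lambda_n(p)$. For $n\geq1$, the definitions give
\begin{equation}\label{eq:gr}
H_n(\gr_p\RC(X))=\frac{Z^{\varepsilon_n+1}_{n,\ell}}{Z^{\varepsilon_n}_{n,\ell-1}+\partial Z^r_{n+1,\ell+r}}.
\end{equation}
For $n\geq2$ this is \eqref{eq:page}. In lower degrees we use the fact that
\begin{equation}\label{eq:edges}
F_m\RC_1(X)=F_1\RC_1(X)+\partial F_m\RC_2(X)\qquad(m\geq1).
\end{equation}
Indeed, if $v_0\to\dots\to v_k$ is a shortest path, then
\[
(v_0,v_k)=\sum_{t=1}^k(v_{t-1},v_t)-\partial\sum_{t=2}^k(v_0,v_{t-1},v_t).
\]

Let $n=1$. For $\ell\leq0$ both \eqref{eq:page} and \eqref{eq:gr} vanish. For $\ell=1$ both are the cycles of $F_1\RC_1(X)$ modulo $\partial Z^r_{2,r+1}$. For $\ell\geq2$, take $s\in\{1,r\}$ and $x\in Z^{s+1}_{1,\ell}$, and write $x=x'+\partial y$ using \eqref{eq:edges} with $m=\ell$. Then $x'\in Z^s_{1,\ell-1}$ and $y\in Z^r_{2,\ell+r}$, so again both vanish.

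Let $n=0$. Both sides vanish unless $\ell=0$. In that case they are the quotients of $\RC_0(X)$ by $\partial F_1\RC_1(X)$ and by $\partial F_r\RC_1(X)$, and these agree by \eqref{eq:edges}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MV}]
We claim that
\[
0\to D_p\RC(A)\to D_p\RC(X)\to D_p\RC(X,A)\to0
\]
is exact. The filtration of $\RC(A)$ is induced from that of $\RC(X)$, so only surjectivity needs proof, and this is clear in degree zero. Lift an element of $D_p\RC_n(X,A)$ to $x\in F_{\lambda_n(p)}\RC_n(X)$. Replacing $x$ by $x-\sigma x$, we may assume that $\sigma x=0$. We know that $\partial x=y+a$ with $y\in F_{\lambda_{n-1}(p)}\RC(X)$ and $a\in\RC(A)$. Since $(1-\sigma)a=0$, we obtain
\[
\partial x=(1-\sigma)\partial x+\sigma\partial x=(1-\sigma)y+\theta x.
\]
By Lemma~\ref{lem:sigma} both terms lie in $F_{\lambda_{n-1}(p)}$. So $x\in D_p\RC(X)$, proving the claim.

By the nine lemma the sequence stays exact with $\gr_p$ in place of $D_p$. Lemma~\ref{lem:decalage}(2) now gives a long exact sequence
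\[
\cdots\to\cH_{n,p}(A)\to\cH_{n,p}(X)\to H_n(\gr_p\RC(X,A))\to\cH_{n-1,p}(A)\to\cdots.
\]
It maps to the corresponding sequence for $(P,Y)$, which exists by Lemma~\ref{lem:pushout}. The map is an isomorphism on the relative terms, by Proposition~\ref{prop:excision} and Lemma~\ref{lem:decalage}(1). The usual diagram chase \cite[\S2.2, Exercise~38]{Hatcher} produces the required sequence.
\end{proof}

\section{Cofibration categories and model structures}

We can now prove the existence theorems, first for directed graphs and then for metric spaces.

\subsection{Cofibration categories of directed graphs}

As in \cite{CDKOSW,HR}, a \emph{cofibration category} has classes of cofibrations and weak equivalences subject to the following axioms. A cofibration is \emph{acyclic} if it is a weak equivalence.
\begin{itemize}
\item[(C1)] Both classes contain the isomorphisms and are closed under composition.
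\item[(C2)] Weak equivalences have the 2-out-of-6 property.
\item[(C3)] There is an initial object $\emptyset$, and every map $\emptyset\to X$ is a cofibration.
\item[(C4)] Pushouts of (acyclic) cofibrations exist and are (acyclic) cofibrations.
\item[(C5)] Each codiagonal $X\sqcup X\to X$ is a cofibration followed by a weak equivalence.
\item[(C6)] Small coproducts exist.
\item[(C7)] Transfinite composites of (acyclic) cofibrations are (acyclic) cofibrations.
\end{itemize}
In such a category every map is a cofibration followed by a weak equivalence, and pushouts of weak equivalences along cofibrations are weak equivalences \cite[p.~421 and Lemma~I.4.2]{KSBrown}.

\begin{theorem}[A cofibration category for every page]\label{thm:cofcat}
For each $r\geq1$, the category $\DiGraph$ is a cofibration category whose cofibrations are the $r$-collared cofibrations and whose weak equivalences are $\W_r$. The graphs $\Cyl_r(X)$ are functorial cylinders, and the equivalence relation they generate is $r$-homotopy.
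\end{theorem}

\begin{proof}
Since $\W_r$ is the preimage of the isomorphisms under a functor, it satisfies (C1) and (C2). Since that functor preserves filtered colimits, $\W_r$ is closed under transfinite composition. Lemma~\ref{lem:closure} supplies (C3) and the rest of (C1) and (C7). Axiom (C4) is Lemma~\ref{lem:pushout} together with Corollary~\ref{cor:gluing}, and (C6) holds because $\DiGraph$ is cocomplete. Lemma~\ref{lem:cylinder} gives (C5) and the last sentence.
\end{proof}

\subsection{Model structures on directed graphs}

\begin{theorem}[A model structure for every page, and for path homology]\label{thm:model}
Let $\kappa$ be an infinite cardinal, and call a graph \emph{small} if it has fewer than $\kappa$ vertices. There is a left proper combinatorial model structure on $\DiGraph$ with weak equivalences $\W$ and with the following properties.
\begin{enumerate}
\item Its cofibrations are generated by the $r$-collared cofibrations between small graphs, and all of them are $r$-collared. In particular, small graphs are cofibrant.
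\item If $K$ is small and $Y$ is fibrant, the morphisms from $K$ to $Y$ in the homotopy category are the $r$-homotopy classes of maps $K\to Y$.
\end{enumerate}
\end{theorem}

We use the following form of Smith's theorem. It combines Corollary~A.2.6.12 and Proposition~A.2.6.13 of \cite{HTT}.

\begin{theorem}[Smith, Lurie]\label{thm:smith}
Let $\Phi\colon\mathcal C\to\mathcal D$ be a functor between locally presentable categories that preserves filtered colimits. Let $W$ be the class of maps that $\Phi$ sends to isomorphisms, and let $I$ be a set of maps in $\mathcal C$. Suppose that:
\begin{enumerate}
\item[(a)] $W$ is stable under pushout along any pushout of a map in $I$;
\item[(b)] every map with the right lifting property with respect to $I$ lies in $W$.
\end{enumerate}
Then $\mathcal C$ has a left proper combinatorial model structure with weak equivalences $W$ and generating cofibrations $I$.
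\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $\Phi$ be $\PH^r_{*,*}$ or path homology, as appropriate. It preserves filtered colimits by Proposition~\ref{prop:known}. Let $I$ be a set of representatives for the $r$-collared cofibrations between small graphs. Condition (a) follows from Lemma~\ref{lem:pushout} and Corollary~\ref{cor:gluing}.

For (b), let $g\colon X\to Y$ have the lifting property, and let $L\subseteq Y$ be finite. Lifting against $\emptyset\to L$ gives $s\colon L\to X$ with $gs$ equal to the inclusion. Let $K\subseteq X$ be finite with $g(K)\subseteq L$. Then the square
\[
\begin{tikzcd}[column sep=huge]
K\sqcup K\arrow[r,"{(\mathrm{incl},\,sg)}"]\arrow[d,hook] & X\arrow[d,"g"]\\
\Cyl_r(K)\arrow[r,"gq"'] & Y
\end{tikzcd}
\]
commutes, and its left-hand map is isomorphic to one in $I$. A lift shows that $s\circ g|_K$ is $r$-homotopic to the inclusion. By Lemma~\ref{lem:recognition} we have $g\in\W_r\subseteq\W$. So the model structure exists.

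Each of its cofibrations is a retract of a transfinite composite of pushouts of maps in $I$, and hence is $r$-collared by Lemmas~\ref{lem:pushout} and~\ref{lem:closure}. This proves (1). If $K$ is small, then it is cofibrant and $\Cyl_r(K)$ is a cylinder object for it. So (2) follows from Lemma~\ref{lem:cylinder} and \cite[Corollary~1.2.6 and Theorem~1.2.10]{Hovey}.
\end{proof}

\subsection{Model structures on metric spaces}

An object of $\NMet$ is a set with a function $d$ into $\mathbb N\cup\{\infty\}$ that satisfies the triangle inequality and vanishes exactly on the diagonal. Morphisms do not increase distances. The MPSS, and the relation of $r$-homotopy, are defined as for graphs. The weak equivalences in the next theorem are those of the Brown categories of \cite{LRW}.

\begin{theorem}\label{thm:metric}
For each $r\geq1$ there is a left proper combinatorial model structure on $\NMet$ whose weak equivalences are the maps inducing isomorphisms on $E^{r+1}$, and in which finite spaces are cofibrant.
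\end{theorem}

\begin{proof}
The category $\NMet$ consists of the models of a finitary Horn theory in the relations `$d\leq n$' for $n\geq1$. So it is locally presentable, and such a relation holds in a filtered colimit precisely when it holds at some stage. Hence Proposition~\ref{prop:known} and Lemma~\ref{lem:recognition} remain valid, for the same reasons, with subspaces in place of subgraphs.

Call a subspace inclusion $A\subseteq X$ \emph{$r$-remote} if Definition~\ref{def:cof}(2) holds, and if $d(u,a)=\infty$ and $d(a,u)\geq r$ for all $a\in A$ and $u\in U=X\setminus A$. Its pushout along $f\colon A\to Y$ is the set $Y\sqcup U$, with the given metrics on $Y$ and $U$, with $d(u,y)=\infty$, and with $d(y,u)$ given by \eqref{eq:distance}. So the pushout is again $r$-remote, and the proof of Proposition~\ref{prop:excision} applies unchanged.

Let $\sigma$ fix the tuples in $A$ and annihilate all others. Then $\theta$ vanishes on generators other than $(a_0,\dots,a_{n-1},u)$, which it sends to $\pm(a_0,\dots,a_{n-1})$. So it lowers length by at least $r$ in every degree. We therefore take $\lambda_n(p)=p+nr$ for all $n\geq0$. With this choice Lemma~\ref{lem:decalage}(2) is just \eqref{eq:page}. The proofs of Theorem~\ref{thm:MV} and Corollary~\ref{cor:gluing} then apply to $r$-remote inclusions.

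Finally, let $\Cyl_r(K)$ be the product of $K$ with the subspace $\{0,r,2r,3r,4r\}$ of $J_r$, with the sum of the two metrics. The inclusion of its ends is $r$-remote, and maps that extend over it are $r$-homotopic. The proof of Theorem~\ref{thm:model} now verifies (a) and (b) for the $r$-remote inclusions between finite spaces.
\end{proof}

\section{Graphs that are not cofibrant}

Theorem~\ref{thm:cofcat} makes every graph cofibrant, whereas Theorem~\ref{thm:model} does so only below a chosen cardinal. We now show that no model structure can do better.

\begin{theorem}\label{thm:noncofibrant}
In every model structure on $\DiGraph$ whose weak equivalences are $\W$, there is a graph that is not cofibrant.
\end{theorem}

The idea is that a map into a fixed fibrant graph colours the vertices of its source with a bounded number of colours. We will build, within one weak homotopy type, graphs in which every such colouring is constant on a homologically nontrivial cycle.

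\subsection{Labelled graphs}

\begin{definition}
A \emph{labelling} of a graph is a function $c$ from its edges to $\Z$ such that any two paths of length at most $r+1$ with the same endpoints have the same sum of labels. Labellings pull back along maps, collapsed edges receiving the label $0$. A map between labelled graphs is \emph{labelled} if the labelling of its source is the pullback of that of its target.

A labelled graph $T$ is \emph{universal} if, for each finite labelled graph $K$, there is a labelled map $K\to T$ and any two such maps are $r$-homotopic.
\end{definition}

Summing labels along shortest paths gives a homomorphism $F_{r+1}\RC_1(X)\to R$ that vanishes on $\partial F_{r+1}\RC_2(X)$. By \eqref{eq:page} it induces a homomorphism
\begin{equation}\label{eq:evaluate}
c\colon\PH^r_{1,1}(X)\to R.
\end{equation}

\begin{lemma}\label{lem:universal}
Every labelled graph has a labelled map to a universal one. Every labelled map between universal labelled graphs lies in $\W_r$.
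\end{lemma}

\begin{proof}
We first show that labellings can be glued. Suppose that $i$ and $f$ in \eqref{eq:pushout} are labelled. The edges of $P$ correspond to the edges of $Y$ together with the edges of $X$ with target in $U$, so they inherit labels. The condition on paths is clear when both endpoints lie in $Y$, or both in $U$.

Given $u\in U$ of finite height, fix a shortest path $\gamma$ from $\pi(u)$ to $u$. A path of length at most $r+1$ from $y\in Y$ to $u$ consists of a path in $Y$ ending at some $f(a)$, followed by the image of a path $\beta$ in $X$ from $a$ to $u$. Replace $\beta$ by a shortest path from $a$ to $\pi(u)$ followed by $\gamma$. By Definition~\ref{def:cof}(2) this does not increase the length, so it does not change the sum of labels. The total is therefore the sum along $\gamma$ plus the sum along a path in $Y$, of length at most $r+1$, from $y$ to $f\pi(u)$. This depends only on $y$ and $u$. So $P$ is labelled, and so are $g$ and $j$.

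Now let $X$ be labelled, and let $K$ run through representatives of the finite labelled graphs. Put $X_0=X\sqcup\coprod K$. Form $X_{m+1}$ from $X_m$ by attaching a copy of $\Cyl_r(K)$ along each pair of labelled maps $K\to X_m$, where the cylinder is labelled by pullback along $q$. This is a pushout along a cofibration, so $X_{m+1}$ is labelled. The union of the $X_m$ is labelled, and it is universal because a map from a finite graph factors through some $X_m$.

For the second claim, let $g\colon T\to T'$ be a labelled map between universal graphs. Given a finite $L\subseteq T'$, choose any labelled map $s\colon L\to T$. Each of the two conditions of Lemma~\ref{lem:recognition} then compares two labelled maps from a finite graph to a universal one, and so holds.
\end{proof}

\subsection{Shift graphs and the proof of the theorem}

We use the Erd\H{o}s--Rado theorem \cite{ER} in the following form. For every cardinal $\kappa$ and integer $k\geq1$ there is a cardinal $\mu$ such that, for every colouring of the $k$-element subsets of $\mu$ by at most $\kappa$ colours, some infinite subset of $\mu$ has all its $k$-element subsets of one colour.

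\begin{proof}[Proof of Theorem~\ref{thm:noncofibrant}]
Fix a universal labelled graph $T$ and a weak equivalence $T\to\widehat T$ with $\widehat T$ fibrant. Let $\kappa$ be the number of vertices of $\widehat T$, put $k=r+2$, and choose $\mu$ as above.

The \emph{shift graph} $S$ has as vertices the increasing tuples $(x_1<\dots<x_k)$ in $\mu$. It has an edge $(x_1,\dots,x_k)\to(x_2,\dots,x_{k+1})$ for each $x_1<\dots<x_{k+1}$. If there is a path of length $m\leq r+1$ from $x$ to $y$, then $y_1=x_{m+1}$, so $m$ is determined by $x$ and $y$. Hence giving every edge the label $1$ defines a labelling of $S$.

By Lemma~\ref{lem:universal} there is a labelled map $T\sqcup S\to Y$ with $Y$ universal, and its restriction $T\to Y$ lies in $\W_r\subseteq\W$. Thus $Y$ and $\widehat T$ are isomorphic in the homotopy category. Suppose that $Y$ is cofibrant. Then this isomorphism is represented by a weak equivalence $g\colon Y\to\widehat T$ \cite[Theorem~1.2.10]{Hovey}.

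The composite $S\to Y\to\widehat T$ colours the $k$-element subsets of $\mu$. So there are $x_1<\dots<x_{2k+1}$ such that it is constant on all increasing $k$-tuples drawn from them. Among these tuples there are two paths from $(x_1,\dots,x_k)$ to $(x_{k+2},\dots,x_{2k+1})$. One runs through the blocks of $k$ consecutive terms of the whole sequence and has length $k+1$. The other does the same with $x_{k+1}$ omitted and has length $k$.

The difference of these paths is a cycle in $F_1\RC_1(S)$, and its image defines a class $\zeta\in\PH^r_{1,1}(Y)$. The homomorphism \eqref{eq:evaluate} sends $\zeta$ to $1$, so $\zeta\neq0$. But $g$ collapses every edge of the cycle, so $g_*\zeta=0$. This contradicts $g\in\W$.
\end{proof}

\section{Comparing the pages}

In this section we show that the cofibrations have to change with $r$, and that nothing survives in the limit. Both proofs examine cones on one small graph.

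Let $A$ be the graph with vertices $a,a',b,b'$ and an edge from each of $a,a'$ to each of $b,b'$. It has no paths of length two, so $\RH_1(A)\cong R$, and $\PH^r_{1,\ell}(A)$ is $R$ for $\ell=1$ and zero otherwise. For each $m\geq1$, use Theorem~\ref{thm:cofcat} to choose an $m$-collared cofibration $A\hookrightarrow B_m$ such that $B_m\to\bullet$ lies in $\W_m$. Given a map $A\to C$, we write $C/A$ for the pushout $C\cup_A\bullet$.

\subsection{Two finite pages}

\begin{theorem}\label{thm:compare}
Let $1\leq r<s$. Let $\mathcal C_r$ and $\mathcal C_s$ be the cofibrations of any two cofibration category structures on $\DiGraph$ with weak equivalences $\W_r$ and $\W_s$ respectively. Then $\mathcal C_r\not\subseteq\mathcal C_s$.
\end{theorem}

\begin{proof}
Factor $A\to\bullet$ as a map $A\to C$ in $\mathcal C_r$ followed by a map in $\W_r\subseteq\W_s$. Suppose that $A\to C$ also lies in $\mathcal C_s$, and let $m\in\{r,s\}$.

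The map $C\cup_AB_m\to C/A$ is the pushout of $B_m\to\bullet$ along a map in $\mathcal C_m$, so it lies in $\W_m$. Both $C$ and $B_m$ have the same $E^{m+1}$-page as a point. Theorem~\ref{thm:MV}, applied to $A\hookrightarrow B_m$, therefore gives
\[
\PH^m_{2,\ell}(C/A)\cong\PH^m_{2,\ell}(C\cup_AB_m)\cong\PH^m_{1,\ell-m}(A).
\]
Hence $\PH^r_{2,s+1}(C/A)=0$ while $\PH^s_{2,s+1}(C/A)\cong R$. This is impossible, as the second module is a subquotient of the first.
\end{proof}

In particular, the cofibrations of \cite{HR} do not form a cofibration category with $\W_s$ for any $s\geq2$.

\subsection{The $E^\infty$-page}

Let $F_\ell\RH_*(X)$ be the image of $H_*(F_\ell\RC(X))$ in $\RH_*(X)$. The length filtration is bounded below and exhaustive, so the MPSS converges \cite[Theorem~5.5.1]{Weibel}, with
\[
E^\infty_{\ell,n-\ell}(X)=F_\ell\RH_n(X)/F_{\ell-1}\RH_n(X).
\]
Thus the class $\W_\infty$ of maps inducing isomorphisms on $E^\infty$ contains every $\W_m$. It consists of the maps inducing isomorphisms on all $F_\ell\RH_*$, and these also induce isomorphisms on $\RH_*$.

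\begin{theorem}\label{thm:infty}
There is no cofibration category structure, and no model structure, on $\DiGraph$ whose weak equivalences are $\W_\infty$.
\end{theorem}

Passing to the union over $\ell$ in Proposition~\ref{prop:excision} gives a Mayer--Vietoris sequence in reachability homology for every pushout along a cofibration, as in \cite{HR-reach}. For $P=B_m\cup_AY$, one of its connecting maps is the composite
\[
\delta\colon\RH_2(P)\to H_2(\RC(P,Y))\cong H_2(\RC(B_m,A))\to\RH_1(A).
\]

\begin{lemma}\label{lem:delta}
The map $\delta$ vanishes on $F_m\RH_2(P)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:excision}, the image under $\delta$ of such a class is $[\partial x]$ for some $x\in F_m\RC_2(B_m)$ with $\partial x\in\RC(A)$. Apply Lemma~\ref{lem:sigma} with $r=m$. Replacing $x$ by $x-\sigma x$ does not change $[\partial x]\in\RH_1(A)$, so we may assume that $\sigma x=0$. Then $\partial x=\sigma\partial x=\theta x$ lies in $F_0\RC_1(A)=0$.
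\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
In either kind of structure we can factor $A\to\bullet$ as a cofibration $A\to C$ of that structure followed by a weak equivalence. Then $C$ and all the $B_m$ have the reachability homology of a point.

Suppose we have a cofibration category. For every $m$, the map $B_m\cup_AC\to C/A$ lies in $\W_\infty$, and $\delta\colon\RH_2(B_m\cup_AC)\to\RH_1(A)$ is an isomorphism. So $\RH_2(C/A)\cong R$, while $F_m\RH_2(C/A)=0$ for every $m$ by Lemma~\ref{lem:delta}. This is absurd, since the filtration is exhaustive.

Suppose we have a model structure. Let $z$ be a cycle generating $\RH_1(A)$. Choose $w\in\RC_2(C)$ whose boundary is the image of $z$, and then choose $m\geq1$ with $w\in F_m\RC_2(C)$. Choose also $v\in\RC_2(B_m)$ with $\partial v=z$. Put $P=B_m\cup_AB_m$, and let $\zeta\in\RH_2(P)$ be the class of the difference of the two copies of $v$. Then $\delta\zeta=[z]\neq0$, so $\zeta\notin F_m\RH_2(P)$ by Lemma~\ref{lem:delta}.

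Take an acyclic cofibration $B_m\to B'$ of the model structure with $B'$ fibrant, and put $P'=B'\cup_AB'$. The map $P\to P'$ is a composite of two pushouts of $B_m\to B'$, so it lies in $\W_\infty$. Since $B'\to\bullet$ is an acyclic fibration, $A\to B'$ extends to a map $C\to B'$. The images of $v$ and $w$ in $\RC_2(B')$ have the same boundary, and $\RH_2(B')=0$, so they differ by a boundary. The image of $\zeta$ in $\RH_2(P')$ is therefore represented by the difference of the two copies of the image of $w$, and so lies in $F_m\RH_2(P')$. As $P\to P'$ lies in $\W_\infty$, we conclude that $\zeta\in F_m\RH_2(P)$, a contradiction.
\end{proof}

\begin{remark}
The obstruction lies in the filtration of reachability homology. The maps inducing isomorphisms on $\RH_*$ itself contain $\W_1$, and they satisfy Corollary~\ref{cor:gluing} for all cofibrations, by the Mayer--Vietoris sequence above. Since $\RH_*$ preserves filtered colimits, the proofs of Theorems~\ref{thm:cofcat} and~\ref{thm:model} apply to this class with $r=1$.
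\end{remark}

\end{document}
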